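\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\TV}{TV}
\numberwithin{equation}{section}

\begin{document}

\title[Non-constant ground configurations: a short proof]{A short proof that the
disordered ferromagnet has non-constant ground configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bassan, Gilboa and Peled proved that the Ising ferromagnet on $\Z^D$, $D\ge4$, with
independent random coupling constants has non-constant ground configurations when the
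relative width of the coupling distribution is at most $c\sqrt D/\log D$. We give a short
proof of their theorem, which works for relative width up to $c\sqrt D$. Its only outside
inputs are two classical concentration inequalities. The argument also gives the
localization and convergence of the Dobrushin interface, and the covariance of the limit.

The main new step is to flatten the interface above a connected set chosen to maximize
the excess area minus half the size of the set. Maximality supplies, deterministically,
all the area bounds needed to compare ground energies by chaining.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf The model.}
Let $\nu$ be a probability measure on $[0,\infty)$ and attach to the edges of $\Z^D$
independent coupling constants $\eta=(\eta_e)$ with law $\nu$. The \emph{disordered
ferromagnet} assigns to a configuration $\sigma\colon\Z^D\to\{-1,1\}$ the formal energy
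\begin{equation}\label{eq:formal}
H^\eta(\sigma):=-\sum_{\{x,y\}\in E(\Z^D)}\eta_{\{x,y\}}\sigma_x\sigma_y .
\end{equation}

\smallskip
\noindent{\bf Ground configurations.}
Flipping finitely many spins changes \eqref{eq:formal} by a well-defined amount. If this
amount is never negative then $\sigma$ is called a \emph{ground configuration}. The two
constant configurations always qualify, and the question is whether any others do. Bassan,
Gilboa and Peled~\cite{BGP} showed that the answer is positive when $D\ge4$ and $\nu$ is
concentrated enough. The purpose of this paper is to give a much shorter proof.

\smallskip
\noindent{\bf Existence result.}
Following \cite{BGP}, let the \emph{width} $\wid(\nu)$ be the infimum of the numbers $a$
such that either $\nu$ is supported on an interval of length $a$, or $\nu$ is the image of
the standard Gaussian measure under an $a$-Lipschitz function. Our standing assumption is
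that
\begin{equation}\label{eq:assumption}
\min(\supp(\nu))>0\qquad\text{and}\qquad
\frac{\wid(\nu)}{\min(\supp(\nu))}\le w\quad\text{for some }0<w\le c_0\sqrt D .
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that, if $D\ge4$ and $\nu$ satisfies
\eqref{eq:assumption}, then almost surely the disordered ferromagnet has a non-constant
ground configuration.
\end{theorem}

This contains the main result of \cite{BGP} (Theorem 1.2 there), in which $\nu$ is
non-atomic and the ratio in \eqref{eq:assumption} is at most $c\sqrt D/\log D$. For
instance, $\nu$ may now be any distribution on the interval $[1,1+c_0\sqrt D]$.

\smallskip
\noindent{\bf Dobrushin boundary conditions.}
Put $d:=D-1$ and write the vertices of $\Z^D$ as $(v,k)$, where $v\in\Z^d$ and $k\in\Z$ is
the \emph{height}. Let $\rho$ be the configuration equal to $+1$ at heights $k\ge1$ and to
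$-1$ at heights $k\le0$. A \emph{domain} is a finite set $\Lambda\subset\Z^d$ with
connected complement, such as $\Lambda(n):=\{-n,\dots,n\}^d$. Let $\Omega^\Lambda$ be the
countable set of configurations obtained from $\rho$ by flipping finitely many spins in
$\Lambda\times\Z$. An edge is \emph{cut} by $\sigma$ if its endpoints have opposite spins.
For $\sigma\in\Omega^\Lambda$ set
\[
\cH^{\eta,\Lambda}(\sigma):=
\sum_{\substack{e\text{ cut by }\sigma\\ e\cap(\Lambda\times\Z)\ne\emptyset}}\eta_e .
\]
On $\Omega^\Lambda$, differences of $H^\eta$ are twice those of $\cH^{\eta,\Lambda}$. The
minimum of $\cH^{\eta,\Lambda}$ over $\Omega^\Lambda$ is attained (see
Section~\ref{sec:notation}), and we call any configuration attaining it a \emph{minimizer
in $\Lambda$}. Theorem~\ref{thm:main} follows by compactness from the next result.

\begin{theorem}[Localization]\label{thm:localization}
There are absolute constants $c_0,c>0$, and $C_d\ge1$ depending only on $d$, such that the
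following holds when $D\ge4$ and $\nu$ satisfies \eqref{eq:assumption}. Set
\begin{equation}\label{eq:p}
p(t):=C_d\exp\left(-\frac{c}{d^2w^2}\,t^{\frac{d-2}{d-1}}\right).
\end{equation}
Then for every domain $\Lambda$ and every $(v,k)\in\Z^D$,
\[
\P\big(\text{some minimizer in $\Lambda$ differs from $\rho$ at $(v,k)$}\big)\le p(|k|).
\]
\end{theorem}

\smallskip
\noindent{\bf Covariant ground configurations.}
Let $G$ be the group of automorphisms of $\Z^D$ that preserve heights. It acts by
$(g\eta)_e:=\eta_{ge}$ and $(g\sigma)_x:=\sigma_{gx}$. With little extra work we also
recover the covariant ground configuration of \cite[Theorem 1.3]{BGP}.

\begin{theorem}[Convergence and covariance]\label{thm:convergence}
In the setting of Theorem~\ref{thm:localization}, suppose that $\nu$ has no atoms. Then
almost surely each domain $\Lambda$ has a unique minimizer $\sigma^{\eta,\Lambda}$, and
$\sigma^{\eta,\Lambda(n)}$ converges pointwise to a non-constant ground configuration
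$\sigma^\eta$. Any fixed sequence of domains $\Lambda_n\supset\Lambda(n)$ almost surely
gives the same limit. On a $G$-invariant set of coupling fields of full measure,
$\sigma^{g\eta}=g\sigma^\eta$ for all $g\in G$.
\end{theorem}

Some extensions in \cite{BGP} that go beyond its main theorem, such as the anisotropic
model, are not treated here. They are listed in Section~\ref{sec:discussion}.

\subsection{Background}

\subsubsection{Rigid interfaces}
Dobrushin~\cite{Dob} proved that the interface of the pure Ising model is localized at low
temperature when $D\ge3$, by decomposing it into walls and ceilings. Interfaces with random
couplings were studied non-rigorously by Huse--Henley~\cite{HH}, among others.
Bovier--K\"ulske~\cite{BK} proved localization for $D\ge4$ and weak disorder in the
Solid-On-Solid approximation, which excludes overhangs. The proof in \cite{BGP} is the only
earlier one that we know for the full model, and that paper contains a thorough survey.

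\subsubsection{The random-field Ising model}
Long-range order in the three-dimensional random-field Ising model was established by
Imbrie~\cite{I} and Bricmont--Kupiainen~\cite{BrK}. Ding--Zhuang~\cite{DZ} found a short
proof in which the Peierls map acts on the disorder as well as on the spins. The resulting
change of free energy is bounded by the coarse-graining method of
Fisher--Fr\"ohlich--Spencer~\cite{FFS}. Both \cite{BGP} and this paper build on these ideas.

\subsubsection{Non-existence results}
For $D=2$, non-constant ground configurations correspond to bigeodesics in first-passage
percolation. A recent preprint~\cite{OAI} announces that there are none, for non-atomic
weights satisfying a moment condition. In all dimensions, Wehr--Wasielak~\cite{WW} rule
out, under mild assumptions, non-constant ground configurations that are covariant under
every translation of $\Z^D$.

\subsection{Overview of the proof}

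\subsubsection{The strategy of Bassan--Gilboa--Peled}
We keep the following plan from \cite{BGP}. Given a minimizer, erase some of its walls near
the origin and translate each column of spins and couplings vertically, by an amount
$\tau(v)$, so that the remaining pieces fit together. This yields a configuration of much
lower energy in a shifted disorder $\eta^\tau$. One then shows that no relevant shift lowers
the ground energy that much, by passing from $\tau$ to $0$ through rounded local averages of
$\tau$ and applying concentration at each step.

The difficulty is that each step concentrates well only if the interface has small area
above the columns that are moved. In \cite{BGP} such bounds are proved for the minimizers in
all the intermediate disorders. This is done by a bootstrap over a class of admissible
shifts, and requires tracking the total variation and the ``trip entropy'' of shifts under
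sums and grainings. We avoid the bootstrap by the first two changes below, and shorten the
enumeration by the third.

\subsubsection{Choosing the walls to erase}
Let $X(K)$ be the excess area of the interface above $K\subset\Z^d$. We flatten the
interface above a connected set $K\ni0$ that maximizes $X(K)-|K|/2$. This is a greedy
lattice animal in the spirit of~\cite{CGGK}, and its role resembles that of Dobrushin's
groups of walls. Since enlarging $K$ does not pay, the flattened interface has area at most
$2|A|$ above \emph{every} set $A$ attached to $K$.

\subsubsection{Chaining with nested constraints}
We never examine the true minimizers in the intermediate disorders. At each scale we minimize
only over configurations that obey the area bounds needed at that scale and at all coarser
ones. The flattened configuration obeys all of them. Moving to the next scale drops one
constraint, which can only lower the minimum, and at the end no constraint is left.

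\subsubsection{Counting increments}
We average $\tau$ over boxes that are doubled in one direction at a time. This merges the
fine and coarse grainings of \cite{BGP} into one sequence. We count the \emph{increments} of
this sequence, each of which is a signed sum of a few boxes lying next to $K$. No
enumeration of contours is needed, and the factor $\log D$ disappears.

\subsection{Reader's guide}
Section~\ref{sec:notation} fixes notation and proves the concentration estimate.
Section~\ref{sec:stability} states a probabilistic result (Theorem~\ref{thm:stability}) and
a deterministic one (Lemma~\ref{lem:flatten}), and deduces Theorems~\ref{thm:main}
and~\ref{thm:localization} from them. These two results are proved in
Sections~\ref{sec:chaining} and~\ref{sec:flatten}, respectively.
Section~\ref{sec:convergence} proves Theorem~\ref{thm:convergence}, and
Section~\ref{sec:discussion} contains closing remarks.

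\section{Notation, conventions and a concentration estimate}\label{sec:notation}

Throughout, $d\ge3$ and \eqref{eq:assumption} holds. Multiplying $\eta$ by a constant, we
assume that $\eta_e\ge1$ for all $e$ and that $\wid(\nu)\le w$. The letter $C$ denotes
absolute constants whose value may change between occurrences. For $A\subset\Z^d$, the set of
vertices outside $A$ with a neighbor in $A$ is denoted $\partial A$, and the vertices of
$A\times\Z$ are said to lie \emph{above} $A$. An edge of $\Z^D$ is \emph{vertical} if it is
parallel to the last basis vector $e_D$, and \emph{horizontal} otherwise.

\smallskip
\noindent{\bf Ground energies.}
When the domain $\Lambda$ is fixed we write $\cH^\eta$ for $\cH^{\eta,\Lambda}$. For
non-empty $\cC\subset\Omega^\Lambda$ let
\[
\GE_\cC(\eta):=\inf_{\sigma\in\cC}\cH^\eta(\sigma),\qquad
\GE(\eta):=\GE_{\Omega^\Lambda}(\eta).
\]
To see that $\GE(\eta)$ is attained, suppose $\cH^\eta(\sigma)\le M:=\cH^\eta(\rho)$. Every
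height at which $\sigma$ differs from $\rho$ carries a horizontal cut edge, so there are at
most $M$ such heights. Hence $\sigma$ agrees with $\rho$ at some height in $[1,M+1]$ and at
some height in $[-M,0]$. Resetting $\sigma$ to $\rho$ beyond these two heights creates no
cut edge. Thus only finitely many configurations need to be considered.

\smallskip
\noindent{\bf Excess area.}
For $\sigma\in\Omega^\Lambda$, $v\in\Z^d$ and $A\subset\Z^d$ define
\[
X_\sigma(v):=\big|\{e\text{ cut by }\sigma\colon e\text{ has an endpoint above }v\}\big|-1,
\qquad X_\sigma(A):=\sum_{v\in A}X_\sigma(v).
\]
Every column $\sigma_{(v,\cdot)}$ changes sign, so $X_\sigma$ is non-negative. It is finitely
supported, $X_\rho\equiv0$, and
\begin{equation}\label{eq:flat}
X_\sigma(v)=0\ \Longrightarrow\ \sigma_{(v,\cdot)}\text{ changes sign exactly once, and }
\sigma_{(u,\cdot)}=\sigma_{(v,\cdot)}\text{ for all }u\sim v .
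\end{equation}

\smallskip
\noindent{\bf Shifts.}
A \emph{shift} is a finitely supported function $\tau\colon\Z^d\to\Z$. Its total variation is
$\TV(\tau):=\sum_{\{u,v\}\in E(\Z^d)}|\tau(u)-\tau(v)|$. Each edge $e$ of $\Z^D$ has a unique
representation $\{(v,k),(v,k)+e_i\}$ with $1\le i\le D$, and we call $v$ its \emph{base}. Set
\[
T_\tau e:=e+\tau(v)e_D,\qquad \eta^\tau_e:=\eta_{T_\tau e}.
\]
The map $T_\tau$ permutes the edges with any given base.

\smallskip
\noindent{\bf Concentration.}
We use the following two classical inequalities.

\begin{theorem}[{\cite[Theorems 5.6 and 7.12]{BLM}}]\label{thm:classical}
Let $f\colon\R^n\to\R$ be $1$-Lipschitz for the Euclidean norm, let $Z$ be a random vector in
$\R^n$ with independent coordinates, and let $t>0$.
\begin{enumerate}
\item If the coordinates are standard Gaussian and $m$ is the mean of $f(Z)$, then
$\P(|f(Z)-m|>t)\le2e^{-t^2/2}$.
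\item If the coordinates lie in $[0,1]$, $f$ is convex and $m$ is a median of $f(Z)$, then
$\P(|f(Z)-m|>t)\le4e^{-t^2/4}$.
\end{enumerate}
\end{theorem}

Since $\wid(\nu)\le w$, either $\nu$ is supported on an interval of length $w$ or it is a
$\sqrt2\,w$-Lipschitz image of the standard Gaussian. So, if $f$ is concave and $L$-Lipschitz,
there is a number $m=m(f,\nu)$ such that every vector $Y$ with independent coordinates of law
$\nu$ satisfies
\begin{equation}\label{eq:conc}
\P(|f(Y)-m|>t)\le4\exp\left(-\frac{t^2}{4w^2L^2}\right),\qquad t>0 .
\end{equation}
The next lemma is a variant of \cite[Lemma 6.1]{BGP}, and is proved by the same method.

\begin{lemma}\label{lem:conc}
Let $\tau,\tau'$ be shifts that agree outside a finite set $A$. Let
$\cC\subset\Omega^\Lambda$ be non-empty, with $X_\sigma(A)\le|A|$ for all $\sigma\in\cC$. Then
for $\lambda>0$,
\[
\P\left(\GE_\cC(\eta^{\tau'})-\GE_\cC(\eta^\tau)>6w\sqrt{\lambda|A|}\right)\le8e^{-\lambda}.
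\]
\end{lemma}

\begin{proof}
We may assume that $A\ne\emptyset$. Exhausting $\cC$ by finite subsets and using Fatou's
lemma, we may also assume that $\cC$ is finite, so that only finitely many couplings enter
$\GE_\cC$. Let $S$ be the set of edges with base in $A$, and condition on $\eta$ off $S$. Off
$S$, the fields $\eta^\tau$ and $\eta^{\tau'}$ are then fixed and equal. On $S$, each of them
has independent coordinates of law $\nu$.

Every $\sigma\in\cC$ cuts at most $|A|+X_\sigma(A)\le2|A|$ edges of $S$. As a function of the
couplings on $S$, the energy $\GE_\cC$ is therefore a minimum of $\sqrt{2|A|}$-Lipschitz
affine functions, and so it is concave and $\sqrt{2|A|}$-Lipschitz. Apply \eqref{eq:conc} to
each of the two fields, with the same $m$ and with $t=3w\sqrt{\lambda|A|}$.
\end{proof}

\section{Stability of the ground energy and a deduction of Theorems~\ref{thm:main}
and~\ref{thm:localization}}\label{sec:stability}

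\subsection{Preliminaries}
An \emph{animal} is a finite connected set $K\subset\Z^d$ containing the origin. A finite set
$A\subset\Z^d$ is \emph{attached} to $K$ if $K\cup A$ is connected. Let
$X\colon\Z^d\to\{0,1,2,\dots\}$ be finitely supported, and write $X(A):=\sum_{v\in A}X(v)$. We
call an animal $K$ \emph{saturated} for $X$ if
\begin{equation}\label{eq:saturated}
X(A\setminus K)\le\tfrac12|A|\qquad\text{for every $A$ attached to $K$}.
\end{equation}
Taking $A$ to be a single vertex, we see that a saturated animal satisfies
\begin{equation}\label{eq:boundary}
X=0\text{ on }\partial K .
\end{equation}

\begin{obs}\label{obs:greedy}
Every such $X$ has a saturated animal $K$ with $|K|\le2X(K)+1$.
\end{obs}

\begin{proof}
The quantity $X(K)-\frac12|K|$ takes values in $\frac12\Z$ and is bounded above, so some
animal $K$ maximizes it. Compare $K$ with $K\cup A$ and with $\{0\}$.
\end{proof}

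Two more terms will be convenient. A shift $\tau$ is \emph{carried by} $K$ if every edge
$\{u,v\}$ with $\tau(u)\ne\tau(v)$ is contained in $K$. A configuration
$\sigma\in\Omega^\Lambda$ is \emph{thin around} $K$ if $X_\sigma(A)\le|A|$ for every $A$
attached to $K$.

\subsection{Stability of the ground energy}
Fix a domain $\Lambda$. The probabilistic half of the argument says that a shift of the
disorder cannot bring the energy of a thin configuration far below $\GE(\eta)$.

\begin{theorem}\label{thm:stability}
The constants $c_0,c,C_d$ in \eqref{eq:assumption} and \eqref{eq:p} can be chosen so that, for
every $t>0$, the following holds with probability at least $1-p(t)$. For every integer
$\ell\ge t$, every animal $K$ and shift $\tau$ such that
\begin{equation}\label{eq:pair}
|K|\le5\ell,\qquad \TV(\tau)\le\ell,\qquad \tau\text{ is carried by }K,
\end{equation}
and every $\sigma\in\Omega^\Lambda$ that is thin around $K$,
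\[
\cH^{\eta^\tau}(\sigma)>\GE(\eta)-\tfrac12\ell .
\]
\end{theorem}

The deterministic half says that flattening the interface above a saturated animal gives a
thin configuration of low energy.

\begin{lemma}\label{lem:flatten}
Let $\sigma\in\Omega^\Lambda$ and let $K$ be saturated for $X_\sigma$. There are a shift $\tau$
and a configuration $\sigma'\in\Omega^\Lambda$ such that
\begin{enumerate}
\item $\tau$ is carried by $K$ and $\TV(\tau)\le X_\sigma(K)$;
\item $\sigma'$ is thin around $K$;
\item $\cH^{\eta^\tau}(\sigma')\le\cH^\eta(\sigma)-\frac12X_\sigma(K)$.
\end{enumerate}
Moreover, $\sigma=\rho$ above $U\cap\partial K$, where $U$ is the infinite component of
$\Z^d\setminus K$.
\end{lemma}

We postpone the proofs to Sections~\ref{sec:chaining} and~\ref{sec:flatten}, and first combine
the two statements.

\begin{corollary}\label{cor:small}
For every $t>0$, the following holds with probability at least $1-p(t)$. If $\sigma$ is a
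minimizer in $\Lambda$ and $K$ is saturated for $X_\sigma$ with $|K|\le4X_\sigma(K)+1$, then
$X_\sigma(K)<t$.
\end{corollary}

\begin{proof}
Suppose that $\ell:=X_\sigma(K)\ge t$. Then $\ell\ge1$, so $|K|\le5\ell$.
Lemma~\ref{lem:flatten} gives a shift $\tau$ satisfying \eqref{eq:pair} and a configuration
$\sigma'$, thin around $K$, with $\cH^{\eta^\tau}(\sigma')\le\GE(\eta)-\ell/2$. Hence the event
of Theorem~\ref{thm:stability} fails.
\end{proof}

\subsection{Deduction of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:localization}]
Translating $\Lambda$, we may take $v=0$. We may also take $k\ge1$, by the symmetry that
reflects heights by $k\mapsto1-k$ and reverses all spins. Let $\sigma$ be a minimizer with
$\sigma_{(0,k)}=-1$, and let $K$ be given by Observation~\ref{obs:greedy} for $X_\sigma$. By
Corollary~\ref{cor:small} it suffices to show that $X_\sigma(K)\ge k$. This holds if each of the
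heights $1,\dots,k$ carries a horizontal cut edge with an endpoint above $K$.

Suppose that some height $1\le j\le k$ does not. Then $\sigma_{(\cdot,j)}$ is constant on
$K\cup\partial K$, and the constant is $+1$ by the last assertion of Lemma~\ref{lem:flatten}. By
\eqref{eq:flat} and \eqref{eq:boundary}, the columns above $\partial K$ equal $+1$ at all heights
$\ge j$. Setting all spins in $K\times\{j,j+1,\dots\}$ to $+1$ therefore creates no cut edge, and
gives a configuration in $\Omega^\Lambda$. It removes a cut edge above the origin, which lies in
$\Lambda$ since $\sigma_{(0,k)}\ne\rho_{(0,k)}$. This contradicts the minimality of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\ge1$. Let $F_n$ be the event that every minimizer in $\Lambda(n)$ equals $+1$ at $(0,k)$
and $-1$ at $(0,-k)$. Theorem~\ref{thm:localization} gives $\P(F_n)\ge1-2p(k)$ for all $n$, so
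infinitely many $F_n$ occur with probability at least $1-2p(k)$. In that case, take a pointwise
subsequential limit of minimizers along these $n$. The limit is non-constant. It is a ground
configuration, since the energy change of a finite modification involves only finitely many
spins, all of which lie above $\Lambda(n)$ for large $n$. Finally, $p(k)\to0$ as $k\to\infty$.
\end{proof}

\section{Grainings of shifts and the chaining argument}\label{sec:chaining}

In this section we prove Theorem~\ref{thm:stability}. Fix an integer $\ell\ge1$ and set
\[
a_j:=\min\{j/d,\,2\}\,2^{j/d}\,\ell,\qquad
J=J(\ell):=\max\{j\in\Z\colon 2^{j(1-1/d)}\le16\ell\}.
\]

\subsection{Grainings of shifts}
We number the coordinate directions of $\Z^d$ modulo $d$. Let $(K,\tau)$ satisfy
\eqref{eq:pair}, and let $V_i$ be the contribution to $\TV(\tau)$ of the edges in direction $i$.
The function $s\mapsto\sum_{i=1}^s(V_i-\TV(\tau)/d)$ has period $d$. Let $s\in\{1,\dots,d\}$ be
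its first maximizer, as in the cycle lemma~\cite{DM}. Then
\begin{equation}\label{eq:cycle}
V_{s+1}+\dots+V_{s+j}\le j\ell/d\qquad\text{for all }j\ge1 .
\end{equation}

Let $\cP_0$ be the partition of $\Z^d$ into points, and obtain $\cP_j$ from $\cP_{j-1}$ by merging
boxes in pairs along direction $s+j$. Explicitly, $\cP_j$ consists of the translates of
$\prod_{i=1}^d\{0,\dots,n_i-1\}$ by $\prod_{i=1}^dn_i\Z$, where $\log_2n_i$ is the number of
$1\le r\le j$ with $s+r\equiv i\pmod d$. Each box of $\cP_j$ has $2^j$ vertices.

Let $\mu_j$ be the function obtained by averaging $\tau$ on each box of $\cP_j$, and define
\[
\tau_j:=\lfloor\mu_j+\tfrac12\rfloor\quad(j\ge0),\qquad
\delta_j:=\tau_{j-1}-\tau_j\quad(j\ge1).
\]
Thus $\tau_0=\tau$. Let $A_j$ be the union of the boxes of $\cP_j$ on which $\delta_j$ is not
identically zero.

\begin{lemma}\label{lem:graining}
For each $j\ge1$, the increment $\delta_j$ is a sum of at most $2^{3-j}a_j$ functions of the form
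$\pm1_Q$ with $Q\in\cP_{j-1}$ and $Q\subset A_j$. Every box of $\cP_j$ in $A_j$ meets $K$.
Consequently,
\[
|A_j|\le8a_j,\qquad A_j\text{ is attached to }K,\qquad\text{and}\qquad\tau_J\equiv0 .
\]
\end{lemma}

\begin{proof}
A box of $\cP_r$ has the form $Q\cup(Q+Lz)$, where $Q\in\cP_{r-1}$, $z$ is the unit vector in
direction $s+r$, and $L=2^{\lfloor(r-1)/d\rfloor}$. The sum of $|\mu_{r-1}-\mu_r|$ over this box
equals $|\sum_{v\in Q}(\tau(v+Lz)-\tau(v))|$. Expanding each difference along the segment from $v$
to $v+Lz$ uses each edge of the box in direction $s+r$ at most $L$ times. Hence
$\|\mu_{r-1}-\mu_r\|_1\le LV_{s+r}$, and
\[
\|\tau-\mu_j\|_1\le\sum_{r=1}^j2^{\lfloor(r-1)/d\rfloor}V_{s+r}\le a_j .
\]
Here the bound $(j/d)2^{j/d}\ell$ comes from \eqref{eq:cycle}, and the bound $2\cdot2^{j/d}\ell$
from grouping the terms into blocks of $d$.

Since $\tau$ is integer-valued, $|\tau_j-\mu_j|\le|\tau-\mu_j|$ pointwise. Thus
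$\|\tau-\tau_j\|_1\le2a_j$ and $\|\delta_j\|_1\le4a_j$. As $\delta_j$ is a constant integer on each
box of $\cP_{j-1}$, and these boxes have $2^{j-1}$ vertices, the first claim follows. So does the
bound $|A_j|\le2^j\cdot2^{3-j}a_j$.

If a box of $\cP_j$ misses $K$, then $\tau$ is constant on it, and $\delta_j$ vanishes there. This
is the second claim, and it shows that $A_j$ is attached to $K$. Lastly, for $j>J$ we have
$2^{3-j}a_j\le16\ell\,2^{-j(1-1/d)}<1$, so that $\delta_j\equiv0$. Since
$|\mu_j|\le2^{-j}\|\tau\|_1$, we also have $\tau_j\equiv0$ for large $j$. Hence $\tau_J\equiv0$.
\end{proof}

\subsection{Enumeration of increments}
As in \cite{FFS,BGP}, we locate a few boxes by recording the steps of a tour through them.

\begin{lemma}\label{lem:count}
Fix $1\le s\le d$ and $1\le j\le J$. As $(K,\tau)$ ranges over the pairs that satisfy
\eqref{eq:pair} and have this value of $s$, the sequence $(\delta_j,\dots,\delta_J)$ takes at most
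$e^{N_j}$ values, where
\[
N_j:=C_1\,j^2\,2^{-j(1-1/d)}\,\ell
\]
and $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
We first count the values of $\delta_j$. Let $m:=\lfloor2^{3-j}a_j\rfloor$, so that
$dm\le8j\,2^{-j(1-1/d)}\ell$. A summand $\pm1_Q$ in Lemma~\ref{lem:graining} is determined by a
point of $K$ in the box of $\cP_j$ containing $Q$, a choice of one half of that box, and a sign.
After adding dummy points, $\delta_j$ is thus determined by a list of $m$ points of $K$, possibly
with repetitions, each carrying one of five labels.

Traversing a spanning tree gives a walk from the origin, of length at most $10\ell$, that visits
all of $K$. Order the points by the time of their first visit. Their successive differences,
starting from the origin, form a vector $y\in\Z^{dm}$ with $\|y\|_1\le10\ell$. For any $\theta>0$,
the number of such vectors is at most
\[
\sum_{y\in\Z^{dm}}e^{\theta(10\ell-\|y\|_1)}\le e^{10\theta\ell}(1+2/\theta)^{dm}.
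\]
Taking $\theta=2^{-j}$, the logarithm of the number of values of $\delta_j$ is at most
\[
m\log5+10\cdot2^{-j}\ell+dm\log(1+2^{j+1})\le Cj^2\,2^{-j(1-1/d)}\ell .
\]
Sum this bound over the indices $j,\dots,J$, using $1-1/d\ge2/3$.
\end{proof}

\subsection{The chaining argument}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
For a pair $(K,\tau)$ satisfying \eqref{eq:pair}, define
\[
\cC_j:=\{\sigma\in\Omega^\Lambda\colon X_\sigma(A_i)\le|A_i|\text{ for all }j\le i\le J\}.
\]
Then $\rho\in\cC_1\subset\cC_2\subset\dots\subset\cC_{J+1}=\Omega^\Lambda$. By
Lemma~\ref{lem:graining}, every configuration that is thin around $K$ belongs to $\cC_1$. Let
$\gamma>0$ be an absolute constant to be chosen below, and set
\[
\lambda=\lambda(\ell):=\frac{\gamma}{d^2w^2}\,\ell^{\frac{d-2}{d-1}},\qquad
t_j:=6w\sqrt{8a_j(N_j+\lambda)} .
\]
For $1\le j\le J$, consider the inequality
\begin{equation}\label{eq:link}
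\GE_{\cC_j}(\eta^{\tau_j})\le\GE_{\cC_j}(\eta^{\tau_{j-1}})+t_j .
\end{equation}
It depends on $(K,\tau)$ only through $(s,\delta_j,\dots,\delta_J)$. Indeed, these data determine
$A_j,\dots,A_J$, and hence $\cC_j$, and they determine $\tau_{j-1}$ and $\tau_j$ because
$\tau_J\equiv0$. For each fixed value of the data, Lemma~\ref{lem:conc} with $A=A_j$ shows that
\eqref{eq:link} fails with probability at most $8e^{-N_j-\lambda}$. By Lemma~\ref{lem:count},
outside an event of probability $8dJe^{-\lambda}$, it holds for all $j$ and all pairs.

In that case $\GE_{\cC_{j+1}}(\eta^{\tau_j})\le\GE_{\cC_j}(\eta^{\tau_{j-1}})+t_j$ for each $j$,
since $\cC_j\subset\cC_{j+1}$. Summing over $j$, we obtain for every $\sigma$ that is thin around
$K$,
\[
\GE(\eta)=\GE_{\cC_{J+1}}(\eta^{\tau_J})\le\GE_{\cC_1}(\eta^\tau)+\sum_{j=1}^Jt_j
\le\cH^{\eta^\tau}(\sigma)+\sum_{j=1}^Jt_j .
\]

It remains to bound the last sum. Since $d\ge3$ we have $\frac12-\frac1d\ge\frac16$, and so
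\[
\sum_{j=1}^J\sqrt{a_jN_j}\le\frac{C\ell}{\sqrt d}\sum_{j\ge1}j^{3/2}\,2^{-j(\frac12-\frac1d)}
\le\frac{C\ell}{\sqrt d}.
\]
Moreover $2^{J/d}\le(16\ell)^{1/(d-1)}$, which gives
\[
\sum_{j=1}^J\sqrt{a_j\lambda}\le\sqrt{2\ell\lambda}\,\sum_{j=1}^J2^{\frac{j}{2d}}
\le Cd\sqrt{\lambda\,\ell^{\frac{d}{d-1}}}=\frac{C\sqrt\gamma\,\ell}{w}.
\]
As $w\le c_0\sqrt{d+1}$, we conclude that $\sum_jt_j\le C(c_0+\sqrt\gamma)\ell$. This is less than
$\ell/2$ once $c_0$ and $\gamma$ are small enough absolute constants.

Finally, a union bound over $\ell\ge t$ shows that the conclusion of the theorem fails with
probability at most
\[
\sum_{\ell\ge t}8dJ(\ell)e^{-\lambda(\ell)}
\le e^{-\lambda(t)/2}\sum_{\ell\ge1}8dJ(\ell)e^{-\lambda(\ell)/2}.
\]
Since $J(\ell)\le\frac32\log_2(16\ell)$ and $w^2\le c_0^2(d+1)$, the last series is bounded by a
constant $C_d\ge1$ depending only on $d$. The theorem follows with $c=\gamma/2$.
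\end{proof}

\section{Obtaining a shift from an interface}\label{sec:flatten}

In this section we prove Lemma~\ref{lem:flatten}. Fix $\sigma$ and $K$ as in its statement, and
write $X:=X_\sigma$. Let $P$ be the number of horizontal cut edges with both endpoints above $K$,
and let $|K|+R$ be the number of vertical cut edges above $K$. By \eqref{eq:flat} and
\eqref{eq:boundary}, no cut edge joins a column above $K$ to a column above $\partial K$. Therefore
\begin{equation}\label{eq:PR}
X(K)=2P+R,\qquad P,R\ge0 .
\end{equation}

\subsection{Removing overhangs}
Call $k$ a \emph{crossing} at $v$ if $\sigma_{(v,k)}=-1$ and $\sigma_{(v,k+1)}=+1$. The following
statement is a form of \cite[Corollary 3.3]{BGP}. We prove it by the standard uncrossing argument
for cuts.

\begin{lemma}\label{lem:overhangs}
One can choose a crossing $h(v)$ at each $v\in K$ so that the sum of $|h(u)-h(v)|$ over the edges
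$\{u,v\}\subset K$ is at most $P$.
\end{lemma}

\begin{proof}
For $B\subset K$, let $q(B)$ be the number of edges joining $B$ to $K\setminus B$. Checking edge by
edge gives
\begin{equation}\label{eq:submodular}
q(B\cup B')+q(B\cap B')\le q(B)+q(B').
\end{equation}
Let $S_k:=\{v\in K\colon\sigma_{(v,k)}=-1\}$, so that $\sum_kq(S_k)=P$. Choose $M\ge1$ with $S_k=K$
for $k\le-M$ and $S_k=\emptyset$ for $k\ge M$. Consider the finitely many sequences $(B_k)_{k\in\Z}$
of subsets of $K$ that satisfy
\begin{equation}\label{eq:allowed}
B_k=S_k\text{ for }|k|\ge M,\qquad
B_k\setminus B_{k+1}\subset S_k\setminus S_{k+1}\text{ for all }k .
\end{equation}
One of them is $(S_k)$. Choose one that minimizes $\sum_kq(B_k)$ and, subject to this, minimizes
$\sum_{|k|<M}|B_k|$.

Suppose that $B_{k+1}\not\subset B_k$ for some $k$. Then $-M<k<k+1<M$. Replacing $B_k$ by
$B_k\cup B_{k+1}$ enlarges none of the sets $B_i\setminus B_{i+1}$, and so preserves
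\eqref{eq:allowed}. The same is true of replacing $B_{k+1}$ by the strictly smaller set
$B_k\cap B_{k+1}$. By minimality, $q(B_k\cup B_{k+1})\ge q(B_k)$ and
$q(B_k\cap B_{k+1})>q(B_{k+1})$, contradicting \eqref{eq:submodular}.

The sequence is therefore decreasing, so $B_k=\{v\in K\colon h(v)\ge k\}$ for some
$h\colon K\to\Z$. By \eqref{eq:allowed}, $h(v)$ is a crossing at $v$. The sum in the statement
equals $\sum_kq(B_k)\le P$.
\end{proof}

Extend $h$ to $\Z^d$ by choosing an arbitrary crossing at each $v\notin K$. Necessarily $h=0$
outside $\Lambda$, and by \eqref{eq:flat},
\begin{equation}\label{eq:hflat}
h(u)=h(v)\qquad\text{whenever }u\sim v\text{ and }X(v)=0 .
\end{equation}

\subsection{Defining $\tau$}
A \emph{wall} is a connected component of the finite set $\{X>0\}$. By \eqref{eq:hflat}, every edge
along which $h$ changes lies in a wall. By \eqref{eq:boundary}, every wall is either contained in
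$K$ or disjoint from $K$.

We claim that for each wall $W$ there is a function $\tau_W\colon\Z^d\to\Z$, vanishing outside
$\Lambda$, such that
\begin{equation}\label{eq:gradient}
\tau_W(u)-\tau_W(v)=(h(u)-h(v))\,1_{\{u,v\}\subset W}\qquad\text{for all }u\sim v .
\end{equation}
We use the fact that unit squares generate the cycles of $\Z^d$ (which also underlies the
boundary-connectivity results of Tim\'ar~\cite{T} that are used in \cite{BGP}). Thus
\eqref{eq:gradient} has a solution if its right-hand side sums to zero around every unit square.
This is clear if no side of the square lies in $W$. Otherwise all four vertices lie in
$W\cup\partial W$. Since $X=0$ on $\partial W$, \eqref{eq:hflat} shows that the right-hand side
equals $h(u)-h(v)$ on all four sides, and the sum is again zero. Any solution is constant on the
connected set $\Z^d\setminus\Lambda$, because $h=0$ there. Subtracting this constant proves the
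claim.

The functions $h$ and $\sum_W\tau_W$ have the same gradient and vanish outside $\Lambda$, so they
are equal. Define
\[
\tau:=\sum_{W\subset K}\tau_W,\qquad\text{so that}\qquad
\tau(u)-\tau(v)=(h(u)-h(v))\,1_{\{u,v\}\subset K}\quad\text{for all }u\sim v .
\]

\begin{lemma}\label{lem:agree}
We have $\tau=h$ on $K\cup\partial K$.
\end{lemma}

\begin{proof}
By \eqref{eq:boundary} and \eqref{eq:hflat}, the difference $h-\tau$ does not change along any edge
that meets $K$. It is therefore constant on $K\cup\partial K$, and it suffices to show that
$\tau_W(0)=0$ for every wall $W$ disjoint from $K$.

Suppose that $\tau_W(0)\ne0$. Since $\tau_W$ is finitely supported, it changes along both halves of
the first coordinate axis. So $W$ contains $ne_1$ and $-n'e_1$ for some $n,n'\ge1$, and $|W|>n$ as
$W$ is connected. The set $A:=W\cup\{e_1,2e_1,\dots,ne_1\}$ is attached to $K$, and
$X(A\setminus K)\ge|W|>\frac12|A|$. This contradicts \eqref{eq:saturated}.
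\end{proof}

\subsection{Proof of Lemma~\ref{lem:flatten}}
The shift $\tau$ is carried by $K$, and $\TV(\tau)\le P\le X(K)$ by Lemma~\ref{lem:overhangs} and
\eqref{eq:PR}. This is part (1). Define
\[
\sigma'_{(v,k)}:=\begin{cases}\rho_{(v,k)}&v\in K,\\ \sigma_{(v,k+\tau(v))}&v\notin K.\end{cases}
\]
Then $\sigma'\in\Omega^\Lambda$, because $\tau$ vanishes outside $\Lambda$. For $v\in\partial K$, the
only sign change of $\sigma_{(v,\cdot)}$ is at the crossing $h(v)=\tau(v)$. Hence $\sigma'=\rho$
above $K\cup\partial K$. The shift $\tau$ is constant, and so zero, on the infinite component $U$ of
$\Z^d\setminus K$. Thus $\sigma=\sigma'=\rho$ above $U\cap\partial K$, which is the last assertion of
the lemma.

We now compare the cut edges of the two configurations.
\begin{itemize}
\item If $e$ has no endpoint above $K$, then its endpoints are translated by the same amount. So $e$
is cut by $\sigma'$ if and only if $T_\tau e$ is cut by $\sigma$.
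\item Edges with exactly one endpoint above $K$ are cut by neither configuration.
\item Among edges with both endpoints above $K$, those cut by $\sigma'$ are the $|K|$ edges
$\{(v,0),(v,1)\}$. Their images under $T_\tau$ are cut by $\sigma$, since $\tau(v)=h(v)$ is a
crossing at $v$.
\end{itemize}
It follows that $X_{\sigma'}=0$ on $K$ and $X_{\sigma'}=X$ off $K$. Hence
$X_{\sigma'}(A)=X(A\setminus K)$ for all $A$, and part (2) follows from \eqref{eq:saturated}.

It also follows that $T_\tau$ maps the cut edges of $\sigma'$ injectively to cut edges of $\sigma$,
and misses exactly $P+R$ of them. Each missed edge is horizontal or lies in a column with several
sign changes, so it has an endpoint above $\Lambda$. Since $T_\tau$ preserves the set of edges with
an endpoint above $\Lambda$, and $\eta\ge1$, we get from \eqref{eq:PR} that
\[
\cH^\eta(\sigma)-\cH^{\eta^\tau}(\sigma')\ge P+R\ge\tfrac12X(K).
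\]
This is part (3). The proofs of Theorems~\ref{thm:main} and~\ref{thm:localization} are now
complete.\qed

\section{Convergence of the minimizers}\label{sec:convergence}

Assume that $\nu$ has no atoms. Two distinct elements of $\Omega^\Lambda$ have different sets of cut
edges meeting $\Lambda\times\Z$, so their energies differ almost surely. By countability, almost
surely every domain has a unique minimizer $\sigma^{\eta,\Lambda}$. To compare two domains we apply
the exchange argument of \cite[Section 8]{BGP} to a single animal that is saturated for both
minimizers.

\begin{lemma}\label{lem:compare}
Let $n\ge1$ and let $\Lambda^1,\Lambda^2$ be domains containing $v+\Lambda(n)$. Then
$\sigma^{\eta,\Lambda^1}$ and $\sigma^{\eta,\Lambda^2}$ agree above $v$ with probability at least
$1-2p(n/4)$.
\end{lemma}

\begin{proof}
We may take $v=0$. Write $\sigma^i:=\sigma^{\eta,\Lambda^i}$, and let $K$ be given by
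Observation~\ref{obs:greedy} for $X_{\sigma^1}+X_{\sigma^2}$. Then $K$ is saturated for each
$X_{\sigma^i}$, and $|K|\le4\ell+1$ with $\ell:=\max_iX_{\sigma^i}(K)$. By Corollary~\ref{cor:small},
applied in both domains, $\ell<n/4$ with probability at least $1-2p(n/4)$. In that case $|K|\le n$,
and so $K\subset\Lambda(n)$.

Let $U$ be the infinite component of $\Z^d\setminus K$ and put $B:=\Z^d\setminus U$. Then
$0\in B\subset\Lambda(n)$ and $\partial B\subset U\cap\partial K$. By Lemma~\ref{lem:flatten},
$\sigma^1=\sigma^2=\rho$ above $\partial B$. Exchanging the two configurations above $B$ therefore
gives elements of $\Omega^{\Lambda^1}$ and $\Omega^{\Lambda^2}$ with the same sum of energies as
before. Both must be minimizers, so $\sigma^1=\sigma^2$ above $B$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Apply Lemma~\ref{lem:compare} to the pairs $\Lambda(n),\Lambda(n+1)$ and $\Lambda(n),\Lambda_n$,
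which contain $v+\Lambda(n-\|v\|_\infty)$ for large $n$. Since $\sum_np(n/4)<\infty$, the
Borel--Cantelli lemma shows that almost surely, above each $v$, the sequences
$\sigma^{\eta,\Lambda(n)}$ and $\sigma^{\eta,\Lambda_n}$ are eventually constant and equal. The limit
$\sigma^\eta$ is a measurable function of $\eta$. By the proof of Theorem~\ref{thm:main}, it is
almost surely a non-constant ground configuration.

Each $g\in G$ also acts on $\Z^d$, and uniqueness gives
$\sigma^{g\eta,\Lambda(n)}=g\sigma^{\eta,g\Lambda(n)}$. There is $n_0=n_0(g)$ with
$g\Lambda(n+n_0)\supset\Lambda(n)$ for all $n$. Letting $n\to\infty$ thus yields
$\sigma^{g\eta}=g\sigma^\eta$ almost surely. As $G$ is countable, all these properties hold
simultaneously on a set of full measure. The intersection of its images under $G$ is the required
invariant set.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

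\subsection{Extensions not treated here}
The paper \cite{BGP} also covers an anisotropic model, in which vertical and horizontal edges have
different laws, and proves correlation decay for the limit. Its localization estimate has the same
exponent as \eqref{eq:p}, but is stated for all finite $\Lambda$, without the prefactor $C_d$, and
with a refinement for $|k|<2^d$. We have not reproved these additions, none of which is needed for
Theorem~\ref{thm:main}. The connectedness of $\Z^d\setminus\Lambda$ was used once, to make $\tau_W$
vanish outside $\Lambda$.

\subsection{Stronger disorder}
As reviewed in \cite[Section 9]{BGP}, the interface is expected to be localized without any
smallness assumption on the width when $D\ge5$, and to undergo a roughening transition when $D=4$.
Our argument needs the energy gained by erasing walls to dominate the fluctuations already at the
lattice scale, so it does not reach these questions.

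\subsection{Positive temperature}
Section~\ref{sec:flatten} applies to every $\sigma\in\Omega^\Lambda$, whether or not it is a
minimizer. It would be interesting to know if saturated animals can also be used to prove
localization at low positive temperature.

\end{document}
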